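\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\ep{\varepsilon}
\newcommand\QQ{\mathscr Q}
\newcommand\qh{q_{\rm hom}}
\newcommand\Wiso{W^{2,2}_{\rm iso}(\omega)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\title[Multiscale homogenization of very thin plates]{Multiscale homogenization of very thin plates: a bending stiffness that depends on the length of the rulings}
\author{Claude}
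\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the bending energy of a nonlinearly elastic plate of thickness $h$ whose material oscillates on the two scales $\ep$ and $\ep^2$. Bufford, Davoli and Fonseca found its $\Gamma$-limit for $h\gg\ep^2$. We identify the $\Gamma$-limit for $h\le\exp(-\ep^{-m})$, $m>3$. It is of a new type: the effective stiffness at a point depends on the direction and on the length of the ruling through that point. In particular, it is not determined by the material and the second fundamental form.
\end{abstract}
\maketitle

\section{Introduction}
Kirchhoff's bending theory was derived from three-dimensional elasticity by Friesecke, James and M\"uller \cite{FJM}. If the plate has thickness $h$ and its material has a single in-plane period $\ep$, the limit model depends on the relative size of $h$ and $\ep$. Hornung, Neukamm and Vel\v ci\'c \cite{HNV} treated $h\gtrsim\ep$, and Vel\v ci\'c \cite{V} treated $\ep^2\ll h\ll\ep$. In both cases the density is a quadratic function of the second fundamental form. Neukamm and Olbermann \cite{NO} homogenized the two-dimensional Kirchhoff functional, and obtained a density that is discontinuous in the direction of bending. Cherdantsev and Cherednichenko \cite{CC} arrived at the same density from the three-dimensional model with $h\ll\ep^2$; we refer to their paper for its hypotheses.

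Bufford, Davoli and Fonseca \cite{BDF} considered two periods. On the rescaled plate $\Omega:=\omega\times(-\frac12,\frac12)$ their energy is
$$\mathcal E^h(u):=\int_\Omega W\Big(\frac{x'}{\ep},\frac{x'}{\ep^2},\nabla_hu\Big)\,dx,\qquad \nabla_hu:=\Big(\nabla'u\,\Big|\,\frac{\partial_3u}h\Big),$$
where $\ep=\ep(h)\to0$. Set $\gamma_1:=\lim h/\ep$ and $\gamma_2:=\lim h/\ep^2$. For $\gamma_2=+\infty$, \cite[Theorem 1.1]{BDF} shows that $h^{-2}\mathcal E^h$ $\Gamma$-converges to a functional of the form
\begin{equation}\label{eq:local}
\int_\omega\overline\QQ(\Pi^u)\,dx'
\end{equation}
on the set $\Wiso$ of $W^{2,2}$ isometric immersions, where $\Pi^u$ is the second fundamental form. The case $\gamma_1=0$, $\gamma_2<+\infty$ is left open there.

In this paper we identify the limit in the part of the regime $\gamma_2=0$ where
\begin{equation}\label{eq:regime}
h\le\exp(-\ep^{-m})\quad\text{for some }m>3.
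\end{equation}
Recall that $u\in\Wiso$ is developable. At a.e. point $x'$ where $\Pi^u\ne0$ we have $\Pi^u=\kappa\,\nu_u\otimes\nu_u$ with $|\nu_u|=1$, and $\nabla'u$ is constant on the chord of $\omega$ through $x'$ orthogonal to $\nu_u$. This chord is the \emph{ruling} through $x'$, and we denote its length by $\ell_u(x')$. The effective energy is
\begin{equation}\label{eq:limit}
\mathcal E(u):=\frac1{12}\int_{\{\Pi^u\neq0\}}\qh\big(\nu_u(x'),\ell_u(x')\big)\,|\Pi^u(x')|^2\,dx',
\end{equation}
where $\qh$ is given by the two nested one-dimensional problems \eqref{eq:inner}--\eqref{eq:outer}. Under the assumptions of Section \ref{sec:setting}, our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\gamma_2=0$.
\begin{enumerate}[(i)]
\item Assume \eqref{eq:regime}, and let $\{u^h\}\subset W^{1,2}(\Omega;\R^3)$ satisfy $\mathcal E^h(u^h)\le Ch^2$. Then there is $u\in\Wiso$ such that, along a subsequence,
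\begin{equation}\label{eq:conv}
u^h-\fint_\Omega u^h\to u-\fint_\omega u,\qquad \nabla_hu^h\to(\nabla'u|n_u)\qquad\text{in }L^2(\Omega).
\end{equation}
Whenever \eqref{eq:conv} holds, $\liminf_{h\to0}h^{-2}\mathcal E^h(u^h)\ge\mathcal E(u)$.
\item For every $u\in\Wiso$ there is a sequence $\{u^h\}$ satisfying \eqref{eq:conv} and $\limsup_{h\to0}h^{-2}\mathcal E^h(u^h)\le\mathcal E(u)$.
\end{enumerate}
\end{theorem}

There is no smallness assumption on the curvature, and $\omega$ need not be convex or simply connected. All the limits recalled above have the form \eqref{eq:local}. This one does not.

\begin{corollary}\label{cor:nonlocal}
For every $N$ there is a smooth, positive, periodic function $a$ such that, for $W(y,z,F)=a(y,z)\dist^2(F,SO(3))$,
$$\qh(e_1,1)\ge N\limsup_{L\to0}\qh(e_1,L).$$
If $N>1$ and $\omega$ is a disc of diameter one, there is no function $\overline\QQ$, quadratic or not, for which $\mathcal E$ equals \eqref{eq:local}.
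\end{corollary}

Thus the conclusion of \cite[Theorem 1.1]{BDF} cannot be extended to the whole regime $\gamma_2=0$, whatever cell formula is used. The reason is a moir\'e effect. Tilting a ruling away from a lattice direction by an angle $\ep\tau$ is invisible in the limit. For suitable $\tau$, however, it puts the two microstructures in resonance along the ruling, and this softens the plate. A tilted ruling of length $L$ drifts sideways through about $\tau L$ coarse cells, so the gain depends on $L$.

The main difficulty is the lower bound. Deformations with bounded energy have no rulings, and we must locate approximate ones, across the whole plate, with an error $o(\ep^2)$. We mollify at a scale chosen by a pigeonhole argument, at which the Gauss equation holds up to a cubic error controlled by a negative power of $\log(1/h)$. Stokes' formula then shows that most level curves of the slope are straight to the required precision. The commutator estimate behind the cubic error comes from \cite{CET,CDS}, and it was used to prove developability in fractional Sobolev spaces in \cite{LPS}. Logarithmic estimates of a related nature for conical and confined sheets appear in \cite{CD,Log}.

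Our result does not settle all of the problem posed in \cite{BDF}. We do not treat $0<\gamma_2<+\infty$. When $\gamma_2=0$ and \eqref{eq:regime} fails we prove only the upper bound, and we do not show that the exponent $3$ is optimal. Some restriction is needed in (i): if $W$ does not depend on $y$ and $\ep^4\ll h\ll\ep^2$, then \cite{V} gives a different, quadratic, limit.

Section \ref{sec:setting} contains the assumptions and the cell formula. Section \ref{sec:compact} collects facts on isometries and proves the mollification lemma. In Section \ref{sec:ident} we homogenize families of noncrossing segments. The two inequalities are proved in Sections \ref{sec:liminf} and \ref{sec:limsup}. The Appendix contains a controllability lemma and the proof of Corollary \ref{cor:nonlocal}.

\subsection{Notation}
We write $Q:=(-\frac12,\frac12)^2$ and $I_L:=(-\frac L2,\frac L2)$. For maps defined on planar sets we drop the primes from $x'$ and $\nabla'$. An immersion $v$ has unit normal $n_v$ and second fundamental form $\Pi^v:=(\nabla v)^T\nabla n_v$. A unit vector $\nu$ is \emph{rational} if $P\nu\in\Z^2$ for some $P>0$, and $P$ then denotes the least such number. Once $\nu$ is fixed, points, vectors and derivatives are written in the basis $(\nu,\nu^\perp)$, which we call horizontal and vertical. The constant $C$ may change from line to line.

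\section{Setting of the problem}\label{sec:setting}
As in \cite{BDF}, $\omega\subset\R^2$ is a bounded Lipschitz domain with piecewise $C^1$ boundary. The density $W(y,z,F)$ is a Borel function, $Q$-periodic in $y$ and $z$, and for all $y,z$:
\begin{enumerate}[({H}1)]
\item $W(y,z,RF)=W(y,z,F)$ for $R\in SO(3)$;
\item $W(y,z,F)\ge C^{-1}\dist^2(F,SO(3))$;
\item $W(y,z,F)\le C\dist^2(F,SO(3))$ in a fixed neighborhood of $SO(3)$;
\item $W(y,z,Id+G)=\QQ(y,z,G)+o(|G|^2)$ uniformly in $(y,z)$, where $\QQ(y,z,\cdot)$ is a quadratic form;
\item $\QQ$ is continuous.
\end{enumerate}
Assumption (H5) is not made in \cite{BDF}. Some regularity is necessary, because the points $(x'/\ep,x'/\ep^2)$ form a null set. Composites with sharp interfaces are covered by Remark \ref{rem:disc}.

For $2\times2$ matrices $A$, extended by zero to $3\times 3$ matrices, let
$$\QQ_2(y,z,A):=\min_{d\in\R^3}\QQ(y,z,A+d\otimes e_3),\qquad \QQ_2^\ep(x,A):=\QQ_2\Big(\frac x\ep,\frac x{\ep^2},A\Big).$$
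There is $\lambda_0>0$ with $\lambda_0|\sym A|^2\le\QQ_2\le\lambda_0^{-1}|\sym A|^2$.

Fix a unit vector $\nu$. Let $a(y,z):=\QQ_2(y,z,\nu\otimes\nu)$, and let $\langle a\rangle$ be its mean over $Q\times Q$. For rational $\nu$ and $\tau\in\R$ define
$$a_\tau(\eta,\zeta):=\lim_{T\to\infty}\fint_0^T\!\!\fint_0^Ta\big(\eta\nu+\xi\nu^\perp,(\zeta+\tau\xi)\nu+\xi'\nu^\perp\big)\,d\xi\,d\xi'.$$
For a mode $e^{2\pi i(k\cdot y+l\cdot z)}$ this limit is $e^{2\pi i(k_1\eta+l_1\zeta)}$ if $l_2=k_2+\tau l_1=0$, and is zero otherwise. By uniform approximation, $a_\tau$ exists, is continuous, and is $P$-periodic in both variables. Its mean in $\zeta$ does not depend on $\tau$; we call it $\bar a(\eta)$.

For $\alpha:I_L\to[\lambda_0,\lambda_0^{-1}]$ and $|\beta|\le2/L$ set
\begin{equation}\label{eq:F}
F_L(\alpha,\beta):=\Big(\fint_{I_L}\frac{\alpha(s)}{1+\beta s}\,ds\Big)^{-1}=\inf\Big\{\fint_{I_L}\frac{1+\beta s}{\alpha}\,\psi^2\,ds:\ \fint_{I_L}\psi=1\Big\}.
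\end{equation}
This is the compliance of a thin wedge of rulings with opening rate $\beta$ and stiffness $\alpha$. It is concave in $\beta$ and vanishes for $|\beta|=2/L$. It is uniformly continuous in $(\alpha,\beta)$ when $\alpha$ carries the weak-$*$ topology, which is compact and metrizable. If $\alpha$ is constant, then $F_L(\alpha,\beta)\le1/\alpha$.

\begin{definition}
For $T\in P\N$, let $\mathcal A_T$ be the set of continuous piecewise affine functions on $[0,T]$ that vanish at both ends and have Lipschitz constant at most $2/L$. For rational $\nu$ let
\begin{align}
g(\eta,\tau)&:=\sup_{T,\ \sigma\in\mathcal A_T}\fint_0^TF_L\Big(s\mapsto a_\tau\big(\eta+\tau s,\zeta+\sigma(\zeta)s\big),\,\sigma'(\zeta)\Big)\,d\zeta,\label{eq:inner}\\
\Phi(\eta,\tau,\beta)&:=\begin{cases}g(\eta,\tau)&\text{if }\beta=0,\\ F_L\big(s\mapsto\bar a(\eta+\tau s),\beta\big)&\text{if }\beta\ne0,\end{cases}\notag\\
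\frac1{\qh(\nu,L)}&:=\sup_{T,\ \tau\in\mathcal A_T}\fint_0^T\Phi\big(\eta,\tau(\eta),\tau'(\eta)\big)\,d\eta.\label{eq:outer}
\end{align}
For irrational $\nu$ let $\qh(\nu,L):=\langle a\rangle$.
\end{definition}

The function $g$ is continuous in $\eta$. Taking $\sigma=0$, and then $\tau=0$, Jensen's inequality gives
\begin{equation}\label{eq:basic}
g(\eta,\tau)\ge F_L(\bar a(\eta+\tau\,\cdot),0),\qquad \lambda_0\le\qh(\nu,L)\le\langle a\rangle.
\end{equation}

\section{Compactness results and approximate isometries}\label{sec:compact}
The compactness statement in Theorem \ref{thm:main} is \cite[Theorem 4.1]{FJM}. We also use the following consequence of geometric rigidity \cite[Theorem 6]{FJM2}. If $\mathcal E^h(u^h)\le Ch^2$, there are $R:\omega\to SO(3)$ and $\tilde R$, depending on $h$, with
\begin{equation}\label{eq:rot}
\|\nabla_hu^h-R\|_{L^2(\Omega)}+\|R-\tilde R\|_{L^2(\omega)}\le Ch,\qquad\|\tilde R\|_{W^{1,2}(\R^2)}\le C.
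\end{equation}

A \emph{chord} is a connected component of the intersection of $\omega$ with a line. The next facts are proved in \cite{Pak,MP,Hor}; see also \cite[Section 2]{NO}.

\begin{theorem}\label{thm:dev}
Let $u\in\Wiso$. Then $u\in C^1(\omega)$. Every point near which $\nabla u$ is not constant lies on a unique chord, called a ruling, on which $\nabla u$ is constant. Distinct rulings are disjoint. Almost everywhere $\Pi^u=\kappa\,\nu_u\otimes\nu_u$, and $\nu_u$ is orthogonal to the ruling where $\kappa\neq0$.
\end{theorem}

Fix a rational $\nu$. By Sard's lemma, almost every vertical line meets $\partial\omega$ only at $C^1$ points, and transversally. Thus $\omega$ is covered, up to a null set, by countably many disjoint families of chords $\{t\}\times(s_-(t),s_+(t))$, where $t$ runs through an open interval and $s_\pm\in C^1$. In one such family let $\mathcal T$ be the set of $t$ for which $\nabla u$ is constant on the chord. Differentiating in $t$ at density points of $\mathcal T$, we find $\Pi^u(t,s)=\kappa(t)\nu\otimes\nu$ for a.e. $t\in\mathcal T$ and a.e. $s$.

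We call the chord with parameter $t\in\mathcal T$ \emph{regular} if $\kappa(t)\ne0$, if $t$ is an $L^2$ Lebesgue point of $\kappa1_{\mathcal T}$, and if for a.e. $s$ it is a Lebesgue point of $\Pi^u(\cdot,s)$ with value $\kappa(t)\nu\otimes\nu$. Regular chords are rulings. They cover almost all of the set where $\Pi^u\neq0$ and $\nu_u$ is rational.

We now replace $u^h$ by a smooth scalar function that almost solves the Monge--Amp\`ere equation. Put $\Lambda:=\log(1/h)$.

\begin{lemma}\label{lem:moll}
Assume \eqref{eq:regime}, \eqref{eq:conv} and $\mathcal E^h(u^h)\le Ch^2$. Suppose that the densities $h^{-2}\int W(x'/\ep,x'/\ep^2,\nabla_hu^h)\,dx_3$ converge weakly-$*$ to a measure $\mu$ on $\omega$. Let $p\in(2,3]$, $e\in S^2$ and $\omega'\Subset\omega$. Then there are $r\in[h^{1/10},h^{1/20}]$, smooth functions $w=w^h$, and functions $\phi\ge0$, equal to a constant $\phi_S$ on each square $S$ of a grid of size $r$, such that:
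\begin{enumerate}[(i)]
\item $\sum_S\phi_S^2\le C$ and $\sum_S\phi_S^p\le C\Lambda^{-p/2}$;
\item on $\omega'$ we have $\det\nabla^2w\,dx=d\mathfrak a+\mathfrak b$ for smooth forms $\mathfrak a$, $\mathfrak b$, and
$$|\nabla^2w|\le C\phi/r,\qquad|\mathfrak a|\le C\phi^2/r,\qquad|\mathfrak b|\le C\phi^3/r^2;$$
\item $\nabla w$ is uniformly bounded, and $\nabla w\rightharpoonup\nabla(u\cdot e)$ in $W^{1,2}(\omega')$;
\item $\limsup_{h\to0}\int_{\mathcal K}\QQ_2^\ep(x,\nabla^2w)\,dx\le12\mu(\mathcal K)$ for every compact $\mathcal K\subset\omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Choice of the scale.} The embedding $W^{1,2}(\R^2)\subset B^{2/p}_{p,2}(\R^2)$ gives
$$\sum_{r\text{ dyadic}}\Big(r^{-2/p}\sup_{|\xi|\le5r}\|\tilde R(\cdot+\xi)-\tilde R\|_{L^p}\Big)^2\le C.$$
Hence some $r\in[h^{1/10},h^{1/20}]$ contributes at most $C/\Lambda$ to this sum. For squares $S$ meeting $\omega'$ put
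$$\phi_S:=\Big(\fint_{3S}\Big|\tilde R-\fint_{3S}\tilde R\Big|^2\Big)^{1/2}+\Big(\frac hr\Big)^{1/2},$$
and put $\phi_S:=0$ otherwise. Then (i) follows from Poincar\'e's inequality, the choice of $r$, and $h/r^3\le h^{7/10}$. In particular $\sup\phi\to0$ and $\|\phi/r\|_{L^2}\le C$.

\emph{Step 2: The Gauss equation.} A subscript $r$ denotes convolution with a standard mollifier supported in $B_r$. Let
$$v:=\Big(\int u^h\,dx_3\Big)_r,\qquad w:=v\cdot e,\qquad\mathsf g:=(\nabla v)^T\nabla v.$$
By \eqref{eq:rot}, $R$ is within $C\phi$ of a constant in mean square on each ball of radius $r$. Subtracting this constant, we get $r|\nabla R_r|\le C\phi$. For every quadratic polynomial $B$ we get in the same way
\begin{equation}\label{eq:comm}
|B(R_r)-B(R)_r|+r|\nabla(B(R_r)-B(R)_r)|\le C\phi^2.
\end{equation}
Let $R'$ consist of the first two columns of $R$. Both $\nabla v-R'_r$ and $r\nabla(\nabla v-R_r')$ are $O(h/r)=O(\phi^2)$. Since $(R')^TR'=Id$, we obtain
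$$r|\nabla^2v|\le C\phi,\qquad|\mathsf g-Id|+r|\nabla\mathsf g|\le C\phi^2.$$
Together with \eqref{eq:conv}, this proves (iii). The Christoffel symbols are $O(\phi^2/r)$, so
\begin{equation}\label{eq:hess}
\nabla^2w=-(n_v\cdot e)\Pi^v+O(\phi^2/r).
\end{equation}
The Gauss equation reads $(\det\mathsf g)^{-1/2}\det\Pi^v\,dx=d\mathfrak a_0$. Here $\mathfrak a_0$ is, up to sign, the connection form of the coframe $\mathsf g^{1/2}dx$, so $|\mathfrak a_0|\le C|\nabla\mathsf g|$. The function $\psi:=(n_v\cdot e)^2(\det\mathsf g)^{1/2}$ satisfies $|\nabla\psi|\le C\phi/r$. Therefore (ii) holds with $\mathfrak a:=\psi\mathfrak a_0$.

\emph{Step 3: The energy.} The strain $G:=(R^T\nabla_hu^h-Id)/h$ is bounded in $L^2$. Let $K$ and $\hat K$ be the upper left $2\times2$ blocks of $12\int x_3G\,dx_3$ and of $12\int x_3G1_{\{|G|\le h^{-1/2}\}}\,dx_3$. By (H1), (H4) and the Cauchy--Schwarz inequality in $x_3$,
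$$h^{-2}\int W\,dx_3\ge\frac1{12}\QQ_2^\ep(x,\hat K)-o(1)\int|G|^2\,dx_3.$$
Since $r\ll\ep^2$, (H5) and Jensen's inequality give (iv) with $\hat K_r$ in place of $\nabla^2w$. Also $\|K-\hat K\|_{L^1}\le Ch^{1/2}$, whence $\|K_r-\hat K_r\|_{L^2}\le Ch^{1/2}/r\to0$.

Now $K=(R')^T\nabla b$, where
$$b:=\frac{12}h\int x_3u^h\,dx_3=\int6\Big(\frac14-x_3^2\Big)\frac{\partial_3u^h}h\,dx_3.$$
By \eqref{eq:rot}, $\|\nabla b\|_{L^2}\le C$ and $\|b-Re_3\|_{L^2}\le Ch$. Applying \eqref{eq:comm} to the cross product gives $|\nabla(b_r-n_v)|\le C\phi^2/r$. Consequently
$$|K_r-\Pi^v|(x)\le C\phi\Big(\fint_{B(x,r)}|\nabla b|^2\Big)^{1/2}+C\frac{\phi^2}r,$$
which tends to zero in $L^2$. Now (iv) follows from \eqref{eq:hess} and $|n_v\cdot e|\le1$.
\end{proof}

\section{Identification of the limit compliance}\label{sec:ident}
Fix a unit vector $\nu$, a bounded interval $J$, $s_0\in\R$ and $L>0$. A function $\theta:J\to\R$ defines the segments
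$$x(t,s):=(t+\theta(t)s,\ s_0+s),\qquad s\in I_L.$$
They do not cross exactly when $\theta$ is Lipschitz with $|\theta'|\le2/L$. We then call $\theta$ \emph{admissible}, and define its mean compliance by
$$\mathcal C_\ep(\theta):=\fint_JF_L(\alpha_t^\ep,\theta'(t))\,dt,\qquad\alpha^\ep_t(s):=a\Big(\frac{x(t,s)}\ep,\frac{x(t,s)}{\ep^2}\Big).$$

\begin{proposition}\label{prop:cell}
Let $\varrho>0$.
\begin{enumerate}[(i)]
\item There is $\theta_0>0$, depending only on $a$, $\nu$ and $\varrho$, such that all admissible $\theta_\ep$ with $|\theta_\ep|\le\theta_0$ satisfy
$$\limsup_{\ep\to0}\mathcal C_\ep(\theta_\ep)\le1/\qh(\nu,L)+\varrho.$$
\item Let $\nu$ be rational. There is $b<1$, depending only on $\lambda_0$ and $\varrho$, and there are continuous piecewise affine functions $\theta_\ep$, with $O(\ep^{-2})$ pieces and compact support in $J$, such that $|\theta_\ep|\le C\ep$, $|\theta_\ep'|\le2b/L$ and
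$$\liminf_{\ep\to0}\mathcal C_\ep(\theta_\ep)\ge1/\qh(\nu,L)-\varrho.$$
\item The function $\qh(\nu,\cdot)$ is continuous on $(0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functional $F_L$ is monotone and homogeneous of degree $-1$ in $\alpha$. By uniform approximation, we may assume in (i) and (ii) that $a$ is a trigonometric polynomial.

\emph{Step 1: Averages along one segment.} Write $\theta=\ep\tau$ and $\eta=t/\ep$. Along the segment, the mode $(k,l)$ has frequency
$$\frac{l_2+\theta l_1}{\ep^2}+\frac{k_2+\theta k_1}\ep.$$
If $\theta_0$ is small and $|\theta|\le\theta_0$, this diverges uniformly when $l_2\ne0$, and also when $l=0$ and $k_2\neq0$. For irrational $\nu$ these are all the nonconstant modes. Then $\alpha^\ep_t\rightharpoonup^*\langle a\rangle$ uniformly, and (i) follows.

Let $\nu$ be rational from now on. For $l_2=0$ the frequency equals $(k_2+\tau l_1)/\ep+\tau k_1$. Let $Z$ be the finite set of values $-k_2/l_1$ taken over the modes with $l_2=0\ne l_1$. Let $\mathsf d$ be a metric for weak-$*$ convergence. The Riemann--Lebesgue lemma gives the following, uniformly for $|\theta|\le\theta_0$.
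\begin{enumerate}[(a)]
\item If $\tau$ stays away from $Z$, then $\mathsf d(\alpha^\ep_t,\bar a(\eta+\tau\,\cdot))\to0$ as $\ep\to0$. Moreover $\bar a(\eta+\tau\,\cdot)\rightharpoonup^*\langle a\rangle$ as $|\tau|\to\infty$.
\item Fix $\eta_0$ and $\tau_0$. Write $\tau=\tau_0+\ep\sigma$ and $\zeta=t/\ep^2-\tau_0s_0/\ep$. Then
$$\mathsf d\big(\alpha^\ep_t,\ a_{\tau_0}(\eta_0+\tau_0\,\cdot,\zeta+\sigma\,\cdot)\big)\to0\quad\text{as }\ep\to0,\ \tau\to\tau_0,\ \eta\to\eta_0\bmod P.$$
\end{enumerate}
In (b) only the modes with $l_2=k_2+\tau_0l_1=0$ survive, and their phase is exactly $k_1(\eta+\tau s)+l_1(\zeta+\sigma s)$. Note that $d\theta/dt=d\tau/d\eta=d\sigma/d\zeta$.

\emph{Step 2: Relaxing the cell problems.} By piecewise affine interpolation, the supremum in \eqref{eq:inner} is unchanged if $\sigma$ is only Lipschitz. The same is true of \eqref{eq:outer}. Indeed, for $\tau\notin Z$ we have $a_\tau=\bar a$, so $g(\eta,\tau)=F_L(\bar a(\eta+\tau\,\cdot),0)$ by concavity. By \eqref{eq:basic}, $\Phi$ is thus a continuous function plus a nonnegative term carried by $\{\beta=0,\ \tau\in Z\}$. Interpolate a Lipschitz $\tau$ on fine, suitably shifted grids. The derivatives converge in measure, and the interpolants are locally constant and equal to $\tau$ on all but a vanishing part of $\{\tau\in Z\}$. So the integral does not decrease in the limit.

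Next we drop the boundary conditions. For every $\tau$ with $|\tau'|\le2/L$,
\begin{equation}\label{eq:free}
\fint_0^T\Phi(\eta,\tau,\tau')\,d\eta\le\frac1{\qh(\nu,L)}+\varrho_T,\qquad\text{where }\varrho_T\to0\text{ as }T\to\infty.
\end{equation}
To see this, fix $N$ large. On the initial and final intervals where $|\tau|>N$, (a) and \eqref{eq:basic} give $\Phi\le1/\qh+o_N(1)$. On the remaining interval, $\tau$ can be extended to a competitor in \eqref{eq:outer} by adding a length at most $C(N)$. Let $T\to\infty$ and then $N\to\infty$.

\emph{Step 3: Proof of (i).} Fix $T\in P\N$. Among the intervals $\ep T[j,j+1]\subset J$, $j\in\Z$, take one with the largest mean compliance. Rescale it to $[0,T]$, and call $\tau_\ep$ the rescaled function $\theta_\ep/\ep$. Along a subsequence, either $|\tau_\ep|\to\infty$ uniformly, or $\tau_\ep\to\tau$ uniformly. In the first case the limit of the mean is at most $1/\langle a\rangle\le1/\qh$.

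In the second case let $\varphi$ be a weak-$*$ limit of the rescaled integrands. By \eqref{eq:free} it suffices to show $\varphi\le\Phi(\eta,\tau,\tau')$ a.e. On the open set $\{\tau\notin Z\}$ this follows from (a) and concavity in $\beta$.

At almost every other point $\eta_0$ we have $\tau'(\eta_0)=0$. Put $\tau_0:=\tau(\eta_0)$, and use the variables of (b) on $|\eta-\eta_0|<\rho$. Then $\zeta$ runs through an interval of length $2\rho/\ep$, and $|\sigma|\le o(\rho)/\ep$ for small $\ep$. We can extend $\sigma$ to a competitor in \eqref{eq:inner} by adding a length $o(\rho)/\ep+2P$. By (b), the mean of $\varphi$ over $|\eta-\eta_0|<\rho$ is at most $g(\eta_0,\tau_0)+o_\rho(1)$. This proves (i).

\emph{Step 4: Proof of (ii).} Take a nearly optimal $\tau\in\mathcal A_T$, extend it periodically, and start from $\theta(t)=\ep\tau(t/\ep)$ on the periods contained in a large compact subinterval of $J$. Set $\theta=0$ elsewhere. Where $\tau'\ne0$ we have $\tau\notin Z$ a.e., and (a) applies. Divide each interval on which $\tau$ equals a constant $\tau_0$ into short intervals. On the one with center $\eta_0$, add $\ep^2\sigma(\zeta)$ on all complete periods, where $\sigma$ is periodic and nearly optimal for $g(\eta_0,\tau_0)$. By (b), the resulting $\theta$ has all the required properties, with $b=1$ and with $\varrho/2$ in place of $\varrho$.

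Let $\theta_\ep$ be the largest minorant of $\theta$ with Lipschitz constant $2b/L$. On each component of $E:=\{\theta_\ep<\theta\}$, it rises with slope $2b/L$ and then falls with slope $-2b/L$; either part may be empty. The mean slope of $\theta$ is at least $2b/L$ on the first part, and at most $-2b/L$ on the second. So, for $b_0<b$, we have $|\theta'|\le2b_0/L$ on at most a fraction $(1-b)/(1-b_0)$ of $E$. On the rest of $E$, $F_L(\alpha,\theta')$ is small if $b_0$ is close to $1$. Choosing $b_0$ and then $b$, the set $E$ contributes at most $\varrho/2$ to $\mathcal C_\ep(\theta)$. This proves (ii).

\emph{Step 5: Proof of (iii).} If $L'/L$ is close to $1$, depending only on $b$ and $\varrho$, the functions in (ii) are admissible for $L'$ and their compliance changes by at most $\varrho$. By (i), $1/\qh(\nu,L')\ge1/\qh(\nu,L)-2\varrho$. Now exchange $L$ and $L'$.
\end{proof}

\begin{remark}
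Suppose that $a$ depends on $z$ only and $\nu$ is rational. Take $\psi=1$ in \eqref{eq:F}, and note that $1+\sigma's$ is the Jacobian of $\zeta\mapsto\zeta+\sigma(\zeta)s$. It follows that $\sigma=\tau=0$ is optimal. Then $\qh$ is the harmonic mean of the averages of $a$ along the rulings, which is the density of \cite{NO,CC}. The same holds if $a$ depends on $y$ only. The dependence on $L$ thus requires both scales.
\end{remark}

\section{The $\Gamma$-liminf inequality}\label{sec:liminf}
Throughout this section we are in the situation of Lemma \ref{lem:moll}. Since $m>3$, we can fix $p\in(2,3]$ and $\gamma>2$ with $3\gamma(p-1)/p<m$. Set $\delta:=\ep^\gamma$ and $\lambda:=\delta^{3/2}$. Then \eqref{eq:regime} gives
\begin{equation}\label{eq:scales}
\vartheta:=\lambda^{1-p}\Lambda^{-p/2}\to0,\qquad\Lambda^{-3/2}+r=o(\delta^2).
\end{equation}
Fix two further scales with $\delta\ll\delta'\ll\delta''\ll\ep^2$.

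Let $\nu$ be a unit vector and $\mathcal R=\bar J\times\bar I\subset\omega'$ a rectangle. Write $f:=\partial_1w$, and suppose that
\begin{equation}\label{eq:sides}
f<c_-\text{ on the left side of }\mathcal R,\qquad f>c_+\text{ on the right side},
\end{equation}
where $c_-<c_+$ are fixed. For a.e. $c\in(c_-,c_+)$, the set $\{f=c\}\cap\mathcal R$ is a compact one-manifold with an odd number of endpoints on the bottom side. So it contains an arc from the bottom to the top. Let $\Gamma_c$ be the leftmost such arc, and put
$$X_c(s):=\min\{t:(t,s)\in\Gamma_c\},\qquad s\in I.$$
For $c<c'$, the same parity argument in the region to the left of $\Gamma_{c'}$ shows that $\Gamma_c$ lies in that region. Hence $X_c<X_{c'}$. The curves $\Gamma_c$ are our approximate rulings.

\begin{lemma}\label{lem:straight}
There are affine functions $\mathcal L_c$ and numbers $g_c$ such that
\begin{equation}\label{eq:err}
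|X_c(s)-\mathcal L_c(s)|+|\partial_2w(X_c(s),s)-g_c|
\end{equation}
is $o(\delta')$ in measure with respect to $(c,s)\in(c_-,c_+)\times I$.
\end{lemma}

\begin{proof}
\emph{Step 1: Three almost closed forms.} By smoothing a tent function, choose $\chi_0\in C_c^\infty(0,\delta)$ with
$$\int\chi_0=1,\qquad|\chi_0'|\le C\delta^{-2},\qquad|\chi_0''|\le C\delta^{-2}\lambda^{-1}1_{Y},$$
where $Y$ is a union of three intervals of length $\lambda$. For a level $c$ let $\chi:=\chi_0(\cdot-c)$ and
$$\pi_1:=\chi(f)\,d(\partial_2w),\qquad\pi_2:=\chi(f)\,d(x\cdot\nabla w-w),\qquad\pi_3:=\chi(f)\,\partial_2w\,df.$$
Since $d(x\cdot\nabla w-w)=x_1\,df+x_2\,d(\partial_2w)$, we have $d\pi_j=\psi_j\det\nabla^2w\,dx$, with $\psi_1=\chi'(f)$, $\psi_2=x_2\chi'(f)$ and $\psi_3=-\chi(f)$. The forms $\tilde\pi_j:=\pi_j-\psi_j\mathfrak a$ satisfy $d\tilde\pi_j=\psi_j\mathfrak b-d\psi_j\wedge\mathfrak a$. By Lemma \ref{lem:moll}(ii),
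$$e_c:=\sum_j\int_{\mathcal R}|d\tilde\pi_j|\le\frac C{\delta^2\lambda}\int_{\{f\in c+Y\}}\frac{\phi^3}{r^2}+\frac C{\delta^2}\int_{\{c<f<c+\delta\}}\Big(\frac{\phi^3}{r^2}+\frac{\phi^2}r\Big).$$
Discard the levels $c$ for which $c+Y$ meets $f(S)$ for some square $S$ with $\phi_S>\lambda$. As $f(S)$ has diameter at most $C\phi_S$, these levels have measure at most
$$C\sum_{\phi_S>\lambda}\phi_S\le C\lambda^{1-p}\sum_S\phi_S^p\le C\vartheta.$$
Moreover $\sum_{\phi_S\le\lambda}\phi_S^3\le C\lambda^2\vartheta=C\delta^3\vartheta$ and $\sum_S\phi_S^3\le C\Lambda^{-3/2}$. Integrating over the remaining levels and using \eqref{eq:scales},
$$\int e_c\,dc\le C\delta^{-2}\big(\delta^3\vartheta+\delta\Lambda^{-3/2}+\delta r\big)=o(\delta).$$
Thus $e_c=o(\delta)$ in measure.

\emph{Step 2: Stokes' formula.} Let $s,s'\in I$ and $c'\in\{c,c+\delta\}$. Take the horizontal segments from the left side of $\mathcal R$ to $(X_{c'}(s),s)$ and to $(X_{c'}(s'),s')$. Together with a subarc of $\Gamma_{c'}$ and a piece of the left side, they bound a Jordan domain. The forms $\tilde\pi_j$ vanish on $\Gamma_{c'}$ and on the left side. Apply Stokes' formula for both values of $c'$ and subtract. With $H_c(s):=[X_c(s),X_{c+\delta}(s)]\times\{s\}$, we get
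$$\Big|\int_{H_c(s)}\tilde\pi_j-\int_{H_c(s')}\tilde\pi_j\Big|\le2e_c.$$
The corrections are negligible, since $\int_{\mathcal R}|\psi_j\mathfrak a|\le Cr\delta^{-2}=o(\delta)$. Hence there are numbers $A_j(c)$ such that $\int_{H_c(s)}\pi_j-A_j(c)=o(\delta)$ in measure.

\emph{Step 3: Conclusion.} Along $H_c(s)$ the function $f$ goes from $c$ to $c+\delta$. Therefore
$$\int_{H_c(s)}\chi(f)\,df=1,\qquad\int_{H_c(s)}(\pi_2-s\pi_1)=\int_{H_c(s)}x_1\chi(f)\,df.$$
Let $M_c(s):=\int_{H_c(s)}(1+|\nabla^2w|^2)\,dx_1$. It bounds both the length of $H_c(s)$ and the variation of $\nabla w$ along it. So
$$\Big|X_c(s)-\int_{H_c(s)}(\pi_2-s\pi_1)\Big|+\Big|\partial_2w(X_c(s),s)-\int_{H_c(s)}\pi_3\Big|\le\frac{CM_c(s)^2}\delta.$$
By monotonicity, a given point lies in $H_c(s)$ only for a set of levels of measure at most $\delta$. Thus $\iint M_c(s)\,dc\,ds\le C\delta$, and $M_c^2/\delta=o(\delta')$ in measure. Take $\mathcal L_c(s):=A_2(c)-sA_1(c)$ and $g_c:=A_3(c)$.
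\end{proof}

\begin{proposition}\label{prop:rect}
For every unit vector $\nu$ and every $\varrho>0$ there is $\theta_1>0$ with the following property. Let $\mathcal R=\bar J\times\bar I\subset\omega$ with $|J|<\theta_1|I|$, and let $e\in S^2$. Suppose that $\partial_1u\cdot e\le c_-$ on the left side and $\partial_1u\cdot e\ge c_+>c_-$ on the right side. Then
$$12\mu(\mathcal R)\ge\frac{(c_+-c_-)^2|I|}{|J|}\Big(\frac1{\qh(\nu,|I|)}+\varrho\Big)^{-1}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:moll}(iii) and Fubini's theorem, on almost every pair of vertical segments a subsequence of $f$ converges uniformly to the continuous function $\partial_1u\cdot e$. After enlarging $J$ and shrinking $(c_-,c_+)$ by arbitrarily small amounts, we may therefore assume \eqref{eq:sides}. Fix a large number $T$ and a concentric interval $I'=s_0+I_L\Subset I$. Constants written $C_T$ may depend on $T$ and $L$.

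\emph{Step 1: A family of noncrossing segments.} By Lemma \ref{lem:straight} and Fubini's theorem, there are $\delta_1=o(\delta')$ and levels $c_i=c_0+i\delta'$ filling $(c_-,c_+)$, such that all but a fraction $o(1)$ of them have the following property: \eqref{eq:err} is at most $\delta_1$ outside a set of $s$ of measure $o(1)$, uniformly in $i$. We write $X_i$, $\mathcal L_i$, $g_i$ for the objects at level $c_i$. Call $i$ \emph{good} if it has this property and
$$\int_I\int_{X_i(s)}^{X_{i+1}(s)}|\nabla^2w|^2\,dx_1\,ds\le T\delta'.$$
All but a fraction $C/T+o(1)$ of the indices are good.

Let $i<j$ be good. Each component of $I\setminus I'$ contains a height $s$ that is exceptional for neither index, and at which the inner integral above is at most $C_T\delta'$. Since $f$ increases by $\delta'$ between $X_i(s)$ and $X_{i+1}(s)$, the Cauchy--Schwarz inequality gives $X_j(s)-X_i(s)\ge\delta'/C_T$. As $\mathcal L_i$ and $\mathcal L_j$ are affine,
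\begin{equation}\label{eq:order}
\mathcal L_j-\mathcal L_i\ge\delta'/C_T\quad\text{on }I'.
\end{equation}
For good $i$ write $\mathcal L_i(s)=t_i+\theta_i(s-s_0)$. Then $|\theta_i|\le2\theta_1$ for small $h$. By \eqref{eq:order}, the piecewise affine function $\theta$ with $\theta(t_i)=\theta_i$, extended by constants, is admissible in the sense of Section \ref{sec:ident}.

If $i$ and $i+1$ are good, let $\Sigma_i$ be the strip between $\mathcal L_i$ and $\mathcal L_{i+1}$ over $I'$. Let $\tilde\Sigma_i$ be its horizontal $\delta_1$-neighborhood. The $\Sigma_i$ are disjoint, and the $\tilde\Sigma_i$ have overlap at most two. Let $\mathcal G$ be the set of such $i$ with
$$\int_{\tilde\Sigma_i}(1+|\nabla^2w|^2)\,dx\le T\delta'.$$
Then $\delta'\,\#\mathcal G\ge c_+-c_--C/T-o(1)$. For $i\in\mathcal G$, the width $b_i:=\mathcal L_{i+1}-\mathcal L_i$ satisfies $\delta'/C_T\le b_i\le C_T\delta'$ and $|b_i'|\le C_T\delta'$ on $I'$.

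\emph{Step 2: The energy of one strip.} We claim that, uniformly in $i\in\mathcal G$,
\begin{equation}\label{eq:strip}
\int_{\Sigma_i}\QQ_2^\ep(x,\nabla^2w)\,dx\ge(1-C\theta_1)\,\delta'^2\int_{I'}\frac{\alpha^\ep_{t_i}(s-s_0)}{b_i(s)}\,ds-o(\delta').
\end{equation}
It is enough to prove this along an arbitrary sequence $i=i(h)\in\mathcal G$. Let $V(s)$ and $K(s)$ be the means of $\nabla w$ and $\nabla^2w$ over the section of $\Sigma_i$ at height $s$. Let $E(s)$ be the mean of $|\nabla^2w|^2$ over the section of $\tilde\Sigma_i$. Then $E$ is bounded in $L^1(I')$ and $K$ is bounded in $L^2(I')$. Outside a set of $s$ of measure $o(1)$,
$$|V-(c_i,g_i)|\le C_T\delta'(1+E)^{1/2},\qquad|b_iK_{11}-\delta'|\le C_T(\delta_1\delta'E)^{1/2}.$$
Thus $K_{11}-\delta'/b_i\to0$ in measure, and hence in $L^1$. Differentiating the mean $V$ gives
$$V'=K(\theta_i,1)^T+O(\delta'E^{1/2}).$$
Let $\bar K(s):=\fint_s^{s+\delta''}K$. Since $\delta'\ll\delta''$,
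$$\bar K(s)(\theta_i,1)^T=\frac{V(s+\delta'')-V(s)}{\delta''}+o(1)\to0\quad\text{in measure}.$$
As $\bar K$ is symmetric, we conclude that
$$\bar K-\frac{\delta'}{b_i}(1,-\theta_i)\otimes(1,-\theta_i)\to0\quad\text{in measure}.$$
On a piece of $\Sigma_i$ of height $\delta''\ll\ep^2$, the form $\QQ_2^\ep$ and the width $b_i$ are constant up to a factor $1+o(1)$. By Jensen's inequality, the left side of \eqref{eq:strip} is at least
$$(1-o(1))\int b_i(s)\,\QQ_2^\ep\big((\mathcal L_i(s),s),\bar K(s)\big)\,ds,$$
where we integrate over the $s$ with $(s,s+\delta'')\subset I'$. This proves \eqref{eq:strip}.

\emph{Step 3: Summation.} On $(t_i,t_{i+1})$ we have $b_i(s)=(t_{i+1}-t_i)(1+\theta'(s-s_0))$. Also $\alpha^\ep_t=(1+o(1))\alpha^\ep_{t_i}$ there, because $\delta'\ll\ep^2$. So the integral on the right of \eqref{eq:strip} equals $(1+o(1))L/\mathcal C_i$, where $\mathcal C_i:=\int_{t_i}^{t_{i+1}}F_L(\alpha_t^\ep,\theta')\,dt$. For small $\theta_1$, Proposition \ref{prop:cell}(i) gives
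$$\sum_{i\in\mathcal G}\mathcal C_i\le|J|\Big(\frac1{\qh(\nu,L)}+\frac\varrho2\Big)+o(1).$$
Now sum \eqref{eq:strip}, and use $\sum1/\mathcal C_i\ge(\#\mathcal G)^2/\sum\mathcal C_i$ and Lemma \ref{lem:moll}(iv). We obtain
$$12\mu(\mathcal R)\ge(1-C\theta_1)\frac{(c_+-c_--C/T)^2L}{|J|}\Big(\frac1{\qh(\nu,L)}+\frac\varrho2\Big)^{-1}.$$
Let $T\to\infty$ and $L\to|I|$, using Proposition \ref{prop:cell}(iii). The constant in front of $\theta_1$ depends only on $\lambda_0$, so the claim follows for small $\theta_1$.
\end{proof}

\begin{theorem}\label{thm:liminf}
Assume \eqref{eq:regime} and \eqref{eq:conv}. Then $\liminf_{h\to0}h^{-2}\mathcal E^h(u^h)\ge\mathcal E(u)$.
\end{theorem}

\begin{proof}
We may assume that the liminf is a finite limit and that the measure $\mu$ exists. We must show $\mu(\omega)\ge\mathcal E(u)$.

\emph{Case 1: Irrational directions.} Let $x_0$ be an $L^2$ Lebesgue point of $\nabla^2u$ at which $\mu$ has a finite derivative with respect to Lebesgue measure. Suppose that $\Pi^u(x_0)=\kappa\,\nu\otimes\nu$ with $\kappa\ne0$ and $\nu$ irrational. Put $e:=-\operatorname{sign}(\kappa)n_u(x_0)$. Up to additive constants, $\rho^{-1}\partial_1u(x_0+\rho x)\cdot e\to|\kappa|x_1$ in $W^{1,2}_{\rm loc}$ as $\rho\to0$. Along a subsequence the convergence is uniform on almost every vertical segment. Apply Proposition \ref{prop:rect} to $x_0+\rho\mathcal R$, where $\mathcal R$ is a thin centered rectangle with such sides. Letting $\rho\to0$ and then $\varrho\to0$, we get, for a.e. such $x_0$,
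$$12\frac{d\mu}{dx}(x_0)\ge\langle a\rangle\kappa^2.$$

\emph{Case 2: Rational directions.} Consider one of the families of chords of Section \ref{sec:compact}. Let $\hat\mu$ be the image under $(t,s)\mapsto t$ of the restriction of $\mu$ to this family. Let $t_0$ be regular, with chord length $\ell(t_0)$, and let $\hat\mu$ be differentiable at $t_0$. Choose a compact interval $\bar I$ almost filling the chord, and regular parameters $t_-<t_0<t_+$ tending to $t_0$. On the two chords $t_\pm$ the gradient $\nabla u$ is constant. With $e$ as in Case 1, the values of $\partial_1u\cdot e$ on them differ by $(|\kappa(t_0)|+o(1))(t_+-t_-)$. Propositions \ref{prop:rect} and \ref{prop:cell}(iii) yield
$$12\frac{d\hat\mu}{dt}(t_0)\ge\qh(\nu,\ell(t_0))\,\kappa(t_0)^2\,\ell(t_0).$$
Integrate over the regular $t_0$. The $\mu$-measure of the union of the regular chords of the family is then at least its contribution to \eqref{eq:limit}.

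By Theorem \ref{thm:dev}, these countably many unions and the set of Case 1 may be taken pairwise disjoint. Adding up finishes the proof.
\end{proof}

\section{The $\Gamma$-limsup inequality: construction of the recovery sequence}\label{sec:limsup}
We build isometries from their rulings. Given $\mathbf p=(p_1,p_2,0)\in L^1(J;\R^3)$, consider
\begin{equation}\label{eq:ode}
\dot\Gamma=Re_1,\qquad \dot R=R(\mathbf p\otimes e_3-e_3\otimes\mathbf p),\qquad(\Gamma,R):J\to\R^3\times SO(3).
\end{equation}
On almost every horizontal segment, $\Gamma=u$ and $R=(\nabla u|n_u)$ solve \eqref{eq:ode} with $\mathbf p=(\Pi^u_{11},\Pi^u_{12},0)$. Conversely, let $\mathbf p=k(1,-\theta,0)$, with $k$ bounded and $\|\theta'\|_\infty<2/L$, and put
\begin{equation}\label{eq:ruled}
v(t+\theta(t)s,\,s_0+s):=\Gamma(t)+sR(t)(\theta(t),1,0)^T,\qquad s\in I_L.
\end{equation}
Since $\dot R(\theta,1,0)^T=0$, we have $(\nabla v|n_v)=R(t)$. So $v$ is a $W^{2,\infty}$ isometry, and
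\begin{equation}\label{eq:Pi}
\Pi^v=\frac{k(t)}{1+\theta'(t)s}\,(1,-\theta)\otimes(1,-\theta).
\end{equation}

\begin{theorem}\label{thm:limsup}
Let $\gamma_2=0$ and $u\in\Wiso$. There is a sequence $\{u^h\}$ satisfying \eqref{eq:conv} and $\limsup_{h\to0}h^{-2}\mathcal E^h(u^h)\le\mathcal E(u)$.
\end{theorem}

\begin{proof}
Fix a small $\varrho>0$. By a diagonal argument it suffices to obtain both statements up to errors that vanish as $\varrho\to0$.

\emph{Step 1: Selection of bands.} Distinct regular chords have disjoint closures. Indeed, two parallel ones cannot share an endpoint, by transversality. If two nonparallel ones shared an endpoint, one of them would cross the regular chords adjacent to the other.

Choose finitely many compact sets of regular parameters whose chords cover all but measure $\varrho$ of the set where $\Pi^u\ne0$ and $\nu_u$ is rational. The corresponding unions of closed chords have positive mutual distance.

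Let $t_0$ be one of these parameters, with curvature $\kappa$ and chord length $\ell$. Put $L:=(1+\varrho)\ell$. Choose $s_0$ near the midpoint of the chord, such that \eqref{eq:ode} holds for $u$ on the line $s=s_0$ and $t_0$ is a Lebesgue point of $\Pi^u(\cdot,s_0)$. Let $J\ni t_0$ be an interval of small length $D$ with regular endpoints. The \emph{band} formed by the chords with $t\in J$ is contained in $J\times(s_0+I_L)$.

Write $\mathbf p=(k,Dl,0)$, and rescale $J$ to $(0,1)$. The data $(k,l)$ of $u$ then tend to $(\kappa,0)$ in $L^1(0,1)$ as $D\to0$. For $k$ this is the Lebesgue point property. For $l$, note that a ruling through $J\times\{s_0\}$ cannot cross the sides of the band, so its slope is $O(D)$. Hence $|\Pi^u_{12}|\le CD|\Pi^u|$ there. Moreover $\Pi^u_{12}=0$ a.e. on $\mathcal T$, which has density one at $t_0$.

By Vitali's theorem, finitely many such bands, with disjoint closures, cover the chosen chords up to measure $\varrho$. We take each so thin that Lemma \ref{lem:control} applies to the data of $u$, that $|\kappa|D\le\varrho$, and that $\mathcal T$ fills all but a fraction $\varrho$ of $J$. We also require that the integrand of \eqref{eq:limit} have mean at least $(1-\varrho)\qh(\nu,\ell)\kappa^2$ over the band.

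\emph{Step 2: New rulings in a band.} Reserve the initial fraction $\varrho$ of $J$, and set $k=\kappa$, $\theta=0$ there. Divide the rest into $N$ equal intervals $J_i$. On each $J_i$ let $\theta$ be the function $\theta_\ep$ of Proposition \ref{prop:cell}(ii), and let
$$k(t):=\kappa\,F_L(\alpha^\ep_t,\theta'(t))\Big/\fint_{J_i}F_L(\alpha^\ep_t,\theta')\,dt.$$
Then $|k|\le C|\kappa|$, the mean of $k$ on each $J_i$ is $\kappa$, and $\theta=O(\ep)$. So Lemma \ref{lem:control} applies to these data if $N$ is large and $\ep$ is small. It modifies $(k,\theta)$ on the reserved part so that \eqref{eq:ode}, started from the initial values of $u$, also reaches the final values of $u$. On that part $|k|\le2|\kappa|$ and $|\theta'|\le1/L$.

Since $\theta$ vanishes at the ends of $J$, formula \eqref{eq:ruled} defines an isometry on $J\times(s_0+I_L)$. It agrees with $u$, together with its gradient, on both sides of the band. Substituting it for $u$ in every band gives $u_\ep\in\Wiso$. On the chords with $t\in\mathcal T$ we have $|\nabla u_\ep-\nabla u|\le C\varrho$, so $\|\nabla u_\ep-\nabla u\|^2_{L^2}\le C\varrho$.

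By \eqref{eq:Pi} and a change of variables,
\begin{align*}
\int_{J_i\times(s_0+I_L)}\QQ_2^\ep(x,\Pi^v)\,dx&=(1+o(1))\,L\int_{J_i}\frac{k^2}{F_L(\alpha^\ep_t,\theta')}\,dt\\
&\le(1+C\varrho+o(1))\,\qh(\nu,L)\,\kappa^2L|J_i|.
\end{align*}
The reserved part contributes at most $C\varrho\kappa^2LD$. Outside the bands $u_\ep=u$, and the energy converges to the integral of the mean of $\QQ_2(y,z,\Pi^u)$ over $(y,z)$. This mean is the integrand of \eqref{eq:limit}, except on a set of measure at most $2\varrho$. Finally, Step 5 in the proof of Proposition \ref{prop:cell} shows that $\qh(\nu,L)/\qh(\nu,\ell)\to1$ as $\varrho\to0$, uniformly in $\nu$ and $\ell$. Altogether,
\begin{equation}\label{eq:2d}
\limsup_{\ep\to0}\frac1{12}\int_\omega\QQ_2^\ep(x,\Pi^{u_\ep})\,dx\le\mathcal E(u)+o_\varrho(1).
\end{equation}

\emph{Step 3: The three-dimensional deformation.} We follow the proof of \cite[Theorem 6.1]{FJM}. Let $R_\ep:=(\nabla u_\ep|n_{u_\ep})$. Let $d_\ep(x)$ be the minimizer in the definition of $\QQ^\ep_2(x,\Pi^{u_\ep}(x))$. It depends linearly on $\Pi^{u_\ep}$, with coefficients that are continuous in $(x/\ep,x/\ep^2)$.

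Outside the bands $\Pi^{u_\ep}$ does not depend on $\ep$. Inside, it is bounded, and it is uniformly continuous on the scale $\ep^2$ away from $O(\ep^{-2})$ segments. Choose $\rho$ with $h\ll\rho\ll\ep^2$. Truncate $R_\ep d_\ep$ at height $(\rho/h)^{1/2}$ and mollify at scale $\rho$. This gives maps $d^h$ with
$$\|d^h-R_\ep d_\ep\|_{L^2}\to0,\qquad h\|d^h\|_{W^{1,\infty}}\to0.$$

The functions $|\nabla^2u_\ep|^2$ are equi-integrable. Fix a small constant $c_*>0$. The truncation result \cite[Proposition A.2]{FJM} then provides $v^h$ and $n^h$ with
$$\|\nabla^2v^h\|_\infty+\|\nabla n^h\|_\infty\le c_*/h,$$
which agree with $u_\ep$ and $n_{u_\ep}$ outside a set $B_h$ of measure $o(h^2)$. Define
$$u^h(x',x_3):=v^h(x')+hx_3n^h(x')+\tfrac12h^2x_3^2\,d^h(x').$$
Every point of $\omega$ is within $o(h)$ of $\omega\setminus B_h$. Hence $\dist(\nabla_hu^h,SO(3))\le Cc_*$, (H3) applies everywhere, and $B_h$ contributes $o(h^2)$ to the energy. Off $B_h$,
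$$\frac{R_\ep^T\nabla_hu^h-Id}h-x_3\big(\Pi^{u_\ep}+d_\ep\otimes e_3\big)\to0\quad\text{in }L^2.$$
By (H1), (H3), (H4) and equi-integrability,
$$h^{-2}\mathcal E^h(u^h)=\frac1{12}\int_\omega\QQ_2^\ep(x,\Pi^{u_\ep})\,dx+o(1).$$
Also $\nabla_hu^h-R_\ep\to0$ in $L^2$. Together with \eqref{eq:2d}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine \cite[Theorem 4.1]{FJM} with Theorems \ref{thm:liminf} and \ref{thm:limsup}.
\end{proof}

\begin{remark}\label{rem:disc}
Suppose only that $\QQ$ is continuous at almost every $(y,z)$. Choose continuous, uniformly elliptic forms $\QQ^-_j\le\QQ\le\QQ^+_j$ whose difference tends to zero in $L^1$. The proofs above give the lower bound with the stiffness $q_j^-$ of $\QQ_j^-$, and the upper bound with the stiffness $q_j^+$ of $\QQ_j^+$. Use the functions of Proposition \ref{prop:cell}(ii) for $\QQ_j^-$ as competitors for $\QQ_j^+$. Their Jacobians $1+\theta's$ are at least $1-b$, so
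$$0\le1/q^-_j-1/q^+_j\le\varrho+C(\varrho)\|\QQ^+_j-\QQ^-_j\|_{L^1}.$$
Hence Theorem \ref{thm:main} holds with $\qh:=\lim_j q_j^\pm$.
\end{remark}

\section{Appendix}
The next lemma allowed us to change the rulings inside a band without moving the rest of the plate. The idea of correcting the end values of the frame equation by a small control is taken from Hornung's work on the approximation of isometries \cite{Hor2}.

For $k,l\in L^1(0,1)$, let $G_D[k,l]$ be the value at $t=D$ of the solution of \eqref{eq:ode} with $\mathbf p(t)=(k(t/D),Dl(t/D),0)$ and initial value $(0,Id)$.

\begin{lemma}\label{lem:control}
Let $\kappa\ne0$, $\varrho\in(0,1)$ and $L,C_0>0$. There is $\epsilon_0>0$ with the following property. Let $D<\epsilon_0$. Let $(k_1,l_1)$ and $(k_2,l_2)$ have $L^1$ norm at most $C_0$, and let
$$\sup_{\xi\in(0,1)}\Big|\int_0^\xi(k_i-\kappa,\,l_i)\Big|<\epsilon_0,\qquad i=1,2.$$
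Then there are $\hat k,\hat l\in C_c^\infty(0,\varrho)$, with $|\hat k|\le|\kappa|/2$ and $|(\hat l/(\kappa+\hat k))'|\le1/L$, such that
$$G_D[k_1+\hat k,\,l_1+\hat l]=G_D[k_2,l_2].$$
They lie in a fixed bounded subset of a six-dimensional space.
\end{lemma}

\begin{proof}
In the variable $\xi=t/D$, the rows of $R$ solve
$$R_{i1}'=-DkR_{i3},\qquad R_{i2}'=-D^2lR_{i3},\qquad R_{i3}'=DkR_{i1}+D^2lR_{i2}.$$
Let $K$ and $M$ be the primitives of $k$ and $l$ that vanish at zero. Iterating these equations gives
\begin{gather*}
R_{31}=-DK+O(D^3),\qquad R_{32}=-D^2M+O(D^4),\\
R_{11}=1-\tfrac12D^2K^2+O(D^4),\qquad R_{21}=-D^3\int_0^\xi kM+O(D^5).
\end{gather*}
For small $D$, the end value $G_D[k,l]$ is determined by
$$\Psi_D(k,l):=-\Big(\frac{R_{31}}D,\frac{\Gamma_3}{D^2},\frac{\Gamma_1-D}{D^3},\frac{R_{32}}{D^2},\frac{R_{21}}{D^3},\frac{\Gamma_2}{D^4}\Big)\Big|_{\xi=1}.$$
Uniformly on bounded subsets of $L^1$ we have $\Psi_D=\Psi_0+O(D^2)$, where
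$$\Psi_0(k,l):=\Big(K(1),\int_0^1K,\frac12\int_0^1K^2,M(1),\int_0^1kM,\int_0^1(1-\xi)kM\Big).$$
Up to an invertible linear map, the differential of $\Psi_0$ at $(\kappa,0)$ sends $(\hat k,\hat l)$ to the moments of order $0$, $1$, $2$ of $\hat k$ and of $\hat l$. So there is a small closed ball $B$, in a six-dimensional subspace of $C_c^\infty(0,\varrho)^2$, on which $(\hat k,\hat l)\mapsto\Psi_0(\kappa+\hat k,\hat l)-\Psi_0(\kappa,0)$ is a diffeomorphism onto a neighborhood of zero. We take $B$ so small that the required bounds hold on it.

On $B$, this map differs by $O(\epsilon_0)$ from $\Psi_D(k_1+\hat k,l_1+\hat l)-\Psi_D(k_2,l_2)$; for the last two components, integrate by parts. If $\epsilon_0$ is small, the latter map has a zero in $B$, by the homotopy invariance of the degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonlocal}]
For $\varsigma>0$ let
$$a(y,z):=\varsigma+\sin^2\big(\pi(z_1-y_2-\sin2\pi y_1)\big).$$
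Then $\QQ_2(y,z,A)=a(y,z)|\sym A|^2$. For $\nu=e_1$ we find
$$a_1(\eta,\zeta)=\varsigma+\sin^2\big(\pi(\zeta-\sin2\pi\eta)\big),\qquad a_\tau=\bar a=\varsigma+\tfrac12\quad\text{for }\tau\ne1.$$
Take $\sigma=0$, and take $\tau=1$ except near the ends of a long interval. This gives
$$\liminf_{L\to0}\frac1{\qh(e_1,L)}\ge\int_0^1\frac{d\zeta}{\varsigma+\sin^2\pi\zeta}=\frac1{\sqrt{\varsigma(1+\varsigma)}}.$$
On the other hand,
$$c_0:=\inf_{\eta,\zeta,\sigma\in\R}\int_{-1/2}^{1/2}\sin^2\Big(\pi\big(\zeta+\sigma s-\sin2\pi(\eta+s)\big)\Big)\,ds$$
lies in $(0,\frac12]$. Indeed, the integral is continuous and positive, is periodic in $(\eta,\zeta)$, and tends to $\frac12$ as $|\sigma|\to\infty$. Since $F_1(\alpha,\beta)\le2/\fint\alpha$, we get $\qh(e_1,1)\ge c_0/2$ for every $\varsigma$. The first claim follows for small $\varsigma$.

For the second, let $u$ be the cylinder on the disc with $\Pi^u=1_J(x_1)\,e_1\otimes e_1$, where $J$ is a short interval. If \eqref{eq:local} held, then $\overline\QQ(0)=0$, and the energy per unit area of the curved band would not depend on $J$. By \eqref{eq:limit}, however, it is close to $\frac1{12}\qh(e_1,1)$ when the band is near the center. It is at most $\frac1{12N}\qh(e_1,1)+o(1)$ when the band approaches the edge.
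\end{proof}

\section{Concluding Remarks}
For a plate with the two periods $\ep$ and $\ep^2$, we have identified the $\Gamma$-limit of the bending energy when $h\le\exp(-\ep^{-m})$, $m>3$. The same functional bounds the $\Gamma$-limsup throughout the regime $\gamma_2=0$. Its stiffness depends on the length of the rulings, and hence on the shape of the plate. For the material of Corollary \ref{cor:nonlocal}, cutting a bent unit square into narrow strips across its rulings lowers the limit energy by a factor that can be made arbitrarily large.

Assumption \eqref{eq:regime} enters only in the lower bound, through Lemma \ref{lem:moll} and \eqref{eq:scales}. We have not determined the exact thickness below which \eqref{eq:limit} is valid. The limit at the critical scaling $0<\gamma_2<+\infty$, for arbitrary curvature, is also beyond the method of this paper.

\begin{thebibliography}{99}
\bibitem{BDF} L. Bufford, E. Davoli, I. Fonseca, \emph{Multiscale homogenization in Kirchhoff's nonlinear plate theory}, arXiv:1507.06438 (2015).
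\bibitem{CC} M. Cherdantsev, K. Cherednichenko, \emph{Bending of thin periodic plates}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{CET} P. Constantin, W. E, E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994).
\bibitem{CDS} S. Conti, C. De Lellis, L. Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, in: Nonlinear Partial Differential Equations, Abel Symp. 7, Springer, 2012.
\bibitem{CD} S. Conti, P. Dondl, \emph{A logarithmic lower bound for clamped conical sheets}, arXiv:2612.00263 (2026).
\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002).
\bibitem{FJM2} G. Friesecke, R. D. James, S. M\"uller, \emph{A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence}, Arch. Ration. Mech. Anal. 180 (2006).
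\bibitem{Hor} P. Hornung, \emph{Fine level set structure of flat isometric immersions}, Arch. Ration. Mech. Anal. 199 (2011).
\bibitem{Hor2} P. Hornung, \emph{Approximation of flat $W^{2,2}$ isometric immersions by smooth ones}, Arch. Ration. Mech. Anal. 199 (2011).
\bibitem{HNV} P. Hornung, S. Neukamm, I. Vel\v ci\'c, \emph{Derivation of a homogenized nonlinear plate theory from 3d elasticity}, Calc. Var. Partial Differential Equations 51 (2014).
\bibitem{LPS} S. Li, M. R. Pakzad, A. Schikorra, \emph{Fractional Sobolev isometric immersions of planar domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 25 (2024).
\bibitem{Log} \emph{Logarithmic lower bounds for confined thin elastic sheets}, preprint, arXiv:2612.37296 (2026).
\bibitem{MP} S. M\"uller, M. R. Pakzad, \emph{Regularity properties of isometric immersions}, Math. Z. 251 (2005).
\bibitem{NO} S. Neukamm, H. Olbermann, \emph{Homogenization of the nonlinear bending theory for plates}, Calc. Var. Partial Differential Equations 53 (2015).
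\bibitem{Pak} M. R. Pakzad, \emph{On the Sobolev space of isometric immersions}, J. Differential Geom. 66 (2004).
\bibitem{V} I. Vel\v ci\'c, \emph{On the derivation of homogenized bending plate model}, Calc. Var. Partial Differential Equations 53 (2015).
\end{thebibliography}
\end{document}
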